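# Scattering below the energy space for the defocusing quintic Schrödinger equation on the cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Guo and Zhao proved that the defocusing quintic NLS on $\mathbb R\times\mathbb T$ scatters in $H^1$. We prove global well-posedness and scattering for all data in $H^s$, $s>13/14$. For $H^1$ data we bound the scattering norm polynomially in the energy. For every $s>1/2$ we show that solutions bounded in $H^s$ scatter. The main step is a quantitative, vector-valued form of Dodson's one-dimensional mass-critical theorem, which we combine with the sharp $L^6$ Strichartz estimate on the circle.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. We consider
$$i\partial_tu+\Delta u=F(u):=|u|^4u,\qquad u(0)=u_0,\qquad (x,y)\in\mathbb R\times\mathbb T. \tag{1.1}$$
The mass $\|u\|_2^2$ and the energy $E(u)=\int\frac12|\nabla u|^2+\frac16|u|^6$ are conserved. The scaling-critical regularity is $s=1/2$.

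**Previous results.** The best large-data scattering result for (1.1) that I know is that of Cheng, Guo and Zhao [CGZ]: every $H^1$ solution scatters. Their proof uses concentration compactness, follows Hani and Pausader [HP], and adapts Dodson's theorem [D] to a resonant system. It gives no explicit bound. For higher powers, Tzvetkov and Visciglia [TV] proved scattering in $H^1$, and Luo [L] treated small data at critical regularity.

On Euclidean space, scattering below the energy space is known [CKSTT, CGT], recently down to almost critical regularity ([SZ] and arXiv:2612.17276). There an interaction Morawetz inequality controls a scattering norm. On the cylinder it does not, because (1.1) is mass-critical in $x$ and the inequality degenerates at large spatial scales.

**New results.**

**Theorem 1.** *Let $s>13/14$ and $u_0\in H^s(\mathbb R\times\mathbb T)$. Then (1.1) has a unique solution $u\in C(\mathbb R;H^s)\cap L^4(\mathbb R;L^\infty_{x,y})$. It satisfies*
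$$\|u\|_{L^\infty_tH^s}+\|u\|_{L^4_tL^\infty_{x,y}}\le C(s,\|u_0\|_{H^s}),$$
*and there are $u_\pm\in H^s$ with $\|u(t)-e^{it\Delta}u_\pm\|_{H^s}\to0$ as $t\to\pm\infty$. If $u_0\in H^1$, then for every $\varepsilon>0$,*
$$\int_{\mathbb R}\|u(t)\|_{L^\infty_{x,y}}^4\,dt\le C(\varepsilon,\|u_0\|_2)\,(1+E(u_0))^{3+\varepsilon}. \tag{1.2}$$

**Theorem 2.** *Let $s>1/2$. An $H^s$ solution of (1.1) that is bounded in $H^s$ on its maximal forward lifespan is forward global and scatters in $H^s$.*

Unconditional scattering for $1/2<s\le13/14$ is not proved here.

Both theorems rest on a result for systems on the line. Let $\mathcal H$ be a finite-dimensional complex Hilbert space with norm $|\cdot|$. Let $U:\mathcal H\to L^6(\Omega)$ be complex-linear, where $\Omega$ is any measure space. Put $[p]=\|Up\|_{L^6}$, and assume that for some $g\ge1$,
$$[p]^6\le g|p|^6\qquad(p\in\mathcal H). \tag{1.3}$$
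Define $\mathcal F(p)=\mathcal F(p,\dots,p)$, where
$$\langle\mathcal F(p_1,\dots,p_5),p_0\rangle=\int_\Omega Up_1\,\overline{Up_2}\,Up_3\,\overline{Up_4}\,Up_5\,\overline{Up_0}.$$
Write $L=i\partial_t+\partial_x^2$. A *solution with forcing $f$* on a compact interval $J$ is an $\mathcal H$-valued function $v\in C_tL^2_x\cap L^4_tL^\infty_x$ such that $Lv=\mathcal F(v)+f$ and $f\in L^1_tL^2_x$.

**Theorem 3.** *There is an absolute constant $C$ such that every such solution with $\|v\|_{L^\infty_tL^2_x}\le1$ satisfies*
$$\int_J\|v(t)\|_{L^\infty_x}^4\,dt\le\exp(Cg^{7/8})\,\big(1+\|f\|_{L^1_tL^2_x}\big).$$

For the scalar defocusing quintic NLS on $\mathbb R$ with mass $M$, this gives $\|u\|^4_{L^4_tL^\infty_x}\le M^2\exp(C(1+M)^{7/4})$. This is an explicit form of Dodson's theorem.

Besides standard tools, Theorems 1 and 2 use the following result of Deng, Fan, Guo, Guo and Luo, which is at present a preprint. Theorem 3 does not use it. We do not use the theorems of [CGZ] or [D].

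**Theorem A** [DFGGL]. *If $\Lambda\ge2$ and $p\in L^2(\mathbb T)$ has frequencies in $[-\Lambda,\Lambda]$, then*
$$\|e^{i\tau\partial_y^2}p\|_{L^6(\mathbb T_\tau\times\mathbb T_y)}\le C(\log\Lambda)^{1/6}\|p\|_2.$$

**Method and credits.** Truncate (1.1) at frequency $\Lambda$ and average over the linear flow in $y$, as in [HP, CGZ]. By Theorem A the resulting system has $g\sim\log\Lambda$. Since $7/8<1$, Theorem 3 then costs only $\Lambda^{o(1)}$. This leads to a polynomial bound for the scattering norm, which is what the $I$-method of [CKSTT] requires. Herr and Kwak [HK] earlier exploited a sharp logarithmic Strichartz loss on $\mathbb T^2$.

Theorem 3 is proved by an induction on mass, in the spirit of Bourgain [B], using the bilinear virial identity of Planchon and Vega [PV]. The induction on frequency in §4 descends from Dodson's long-time Strichartz estimates. Su and Zhao [SZ] combined such an induction with an interaction between low-frequency energy and high-frequency waves. Wang's direct proof of the two-dimensional mass-critical theorem [W] uses a similar modified-energy bootstrap and a dichotomy like that in Lemma 3.2.

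## 2. Preliminaries on the line

In §§2–5, functions are $\mathcal H$-valued and all constants are absolute. Since (1.3) weakens as $g$ grows, we assume that $g$ is large. "Spectrum" means Fourier support in $x$. We write
$$n(v)=\int_J\|v(t)\|_\infty^4\,dt.$$

Fix a smooth even $\varphi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $v_{\le M}=P_{\le M}v=\varphi(D/M)v$ and $v_{>M}=P_{>M}v=v-v_{\le M}$.

By dominated convergence, the forcing of $v_{\le M}$ tends to $f$ in $L^1L^2$ as $M\to\infty$. By Fatou's lemma it therefore suffices to prove Theorem 3 for solutions with compact spectrum. We assume this, which justifies the differentiations below.

Hölder's inequality gives
$$|\langle\mathcal F(p_1,\dots,p_5),p_0\rangle|\le\prod_{i=0}^5[p_i],\qquad |\mathcal F(p_1,\dots,p_5)|\le g^{1/6}\prod_{i=1}^5[p_i]\le g\prod_{i=1}^5|p_i|. \tag{2.1}$$
The map $\mathcal F$ is the real gradient of $[p]^6/6$. Hence its real derivative $\mathcal F'(p)$ is symmetric for $\operatorname{Re}\langle\cdot,\cdot\rangle$.

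**Lemma 2.1.** *For every Hilbert-space-valued $z$ and every $c>0$,*
$$\int_{\{t\in J:\ \|z(t)\|_2\le c\}}\|z(t)\|_\infty^4\,dt\lesssim c^4+c^3\|Lz\|_{L^1L^2}.$$

*Proof.* Split $J$ into at most $1+\|Lz\|_{L^1L^2}/c$ intervals on which $\|Lz\|_{L^1L^2}\le c$. On each interval that meets the domain of integration, the Strichartz estimate gives $\|z\|_{L^4L^\infty}\lesssim c$. ∎

If $Lz=G$ and $j_z=\operatorname{Im}\langle z_x,z\rangle$, then
$$\begin{aligned}\partial_t|z|^2+2\partial_xj_z&=2\operatorname{Im}\langle G,z\rangle,\\ \partial_tj_z+\partial_x\big(2|z_x|^2-\tfrac12\partial_x^2|z|^2\big)&=\{G,z\}:=\operatorname{Re}\langle G,z_x\rangle-\operatorname{Re}\langle G_x,z\rangle.\end{aligned} \tag{2.2}$$
Moreover $\{\mathcal F(z),z\}=-\frac23\partial_x[z]^6$. Let $z$ be a spatial translate of a solution $v$, and set
$$\mathcal M(t)=\iint\operatorname{sgn}(x-x')\big(j_v(x)|z(x')|^2+j_z(x)|v(x')|^2\big)\,dx\,dx'.$$
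In the Hilbert–Schmidt norm,
$$|\partial_x(v\otimes\bar z)|^2=|v_x|^2|z|^2+|v|^2|z_x|^2+\tfrac12\partial_x|v|^2\,\partial_x|z|^2-2j_vj_z.$$
So (2.2) gives the Planchon–Vega identity
$$\mathcal M'=4\|\partial_x(v\otimes\bar z)\|_2^2+\tfrac43\int\big([v]^6|z|^2+[z]^6|v|^2\big)dx+O\big(\|f\|_{H^1}\|v\|_{H^1}^3\big). \tag{2.3}$$

The tensor $\partial_x(v\otimes\bar z)$ has rank at most two. It is therefore a sum of two simple tensors, each of norm at most $|\partial_x(v\otimes\bar z)|$. This lets us insert it into one linear and one antilinear slot of any bounded multilinear map. We call this the *rank-two bound*. For example, integrating $\partial_x|v|^3$ gives
$$\|v\|_\infty^6\lesssim\|v\|_2^2\,\|\partial_x(v\otimes\bar v)\|_2^2. \tag{2.4}$$

## 3. Solutions at bounded frequency

In this section $w$ is a solution with forcing $f$, spectrum in $|\xi|\lesssim1$, and $\|w\|_{L^\infty L^2}\le1$. Then $f$ also has spectrum in $|\xi|\lesssim1$. Put $\mathcal D=1+\|f\|_{L^1L^2}$. By (2.3) and (2.4),
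$$\sup_a\|\partial_x(w\otimes\bar w(\cdot-a))\|_{L^2_{t,x}}^2+\|w\|_{L^6L^\infty}^6\lesssim\mathcal D. \tag{3.1}$$
Let $A_1,A_2$ be convolutions with measures of total variation $O(1)$, whose symbols have supports at distance at least $d$. Averaging (3.1) over translations and using Plancherel's theorem gives
$$\big\||A_1w|\,|A_2w|\big\|_{L^2_{t,x}}\lesssim d^{-1}\mathcal D^{1/2}. \tag{3.2}$$

For $0<\delta\le1$, a *$\delta$-cutoff* is a function $\chi:\mathbb R\to[0,1]$ with $|\chi^{(k)}|\lesssim_k\delta^{-k}$. We identify $\chi$ with $\chi(D)$. Let $Z_r$ denote the closed $r$-neighbourhood of a set $Z$. Mollifying $1_{Z_\delta}$ gives a $\delta$-cutoff $\chi_{Z,\delta}$ that equals $1$ on $Z$ and is supported in $Z_{2\delta}$.

The expression $\chi\mathcal F(\tilde\chi w)$ has *symbol* $\chi(\xi)\prod_{i=1}^5\tilde\chi(\xi_i)$, where $\xi=\xi_1-\xi_2+\xi_3-\xi_4+\xi_5$. If $\max|\xi_i-\xi_k|\le\delta$, then $|\xi-\xi_i|\le3\delta$ for all $i$.

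**Lemma 3.1.** *Let $\mathcal T$ be a sum of at most four terms $\pm\chi\mathcal F(\tilde\chi w)$ formed with $\delta$-cutoffs. If its total symbol vanishes whenever $\max|\xi_i-\xi_k|\le\delta$, then $\|\mathcal T\|_{L^1L^2}\lesssim g\delta^{-6}\mathcal D$.*

*Proof.* Decompose $w$ smoothly into $O(\delta^{-1})$ pieces with spectra in intervals of length $\delta/4$. A quintuple of pieces contributes only if two of its intervals are at distance at least $\delta/2$. Estimate those two factors by (3.2) and the other three in $L^6L^\infty$. Each of the $O(\delta^{-5})$ quintuples contributes $O(g\delta^{-1}\mathcal D)$. ∎

**Lemma 3.2.** *There is an absolute $c_0\in(0,1)$ with the following property. Let $\chi$ be a $\delta$-cutoff. Suppose that at all times the mass of $w$ at frequencies in $(\operatorname{supp}\chi)_{10\delta}$ is at most $\epsilon^2$, where $g\epsilon^4\le c_0$. Then $n(\chi w)\lesssim g\delta^{-6}\mathcal D$.*

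*Proof.* Put $\delta_j=2^{-j}\delta$, $Z^0=\operatorname{supp}\chi$ and $Z^{j+1}=(Z^j)_{5\delta_j}$. Let $\chi_0=\chi$, and let $\chi_j=\chi_{Z^j,\delta_j}$ for $j\ge1$. Then $\|\chi_jw\|_2\le\epsilon$ for every $j$, and
$$L\chi_jw=\chi_j\mathcal F(\chi_{j+1}w)+\chi_j\big(\mathcal F(w)-\mathcal F(\chi_{j+1}w)\big)+\chi_jf.$$
The first term has $L^1L^2$ norm at most $g\epsilon\,n(\chi_{j+1}w)$. Lemma 3.1 applies to the second at scale $\delta_j$. By Lemma 2.1,
$$n(\chi_jw)\le C_0g\epsilon^4\,n(\chi_{j+1}w)+C2^{6j}g\delta^{-6}\mathcal D.$$
Take $c_0\le2^{-7}/C_0$ and iterate. The remainder tends to zero, because $n(\chi_jw)\lesssim|J|$ uniformly in $j$. ∎

**Lemma 3.3.** *If $\chi$ is a $\delta$-cutoff supported in an interval of length $O(\delta)$, then $t\mapsto\int\chi|\hat w(t)|^2d\xi$ has total variation $O(g\delta^{-1}\mathcal D)$.*

*Proof.* Write $\mathcal F(w)=\mathcal Vw$, where $\mathcal V=\mathcal F(w,w,w,w,\cdot)$ is self-adjoint. The time derivative is then $O(\|[\chi,\mathcal V]w\|_2+\|f\|_2)$. The rank-two bound gives $|\partial_x\mathcal V|\lesssim g|w|^2|\partial_x(w\otimes\bar w)|$. Since $\|x\check\chi\|_1\lesssim\delta^{-1}$,
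$$\|[\chi,\mathcal V]w\|_2\lesssim g\delta^{-1}\|\partial_x(w\otimes\bar w)\|_2\|w\|_\infty^3.$$
Integrate in time and use (3.1). ∎

Let $S(m)\in[1,\infty]$ be the least constant such that $n(v)\le S(m)(1+\|f\|_{L^1L^2})$ for all solutions with compact spectrum and $\sup_t\|v(t)\|_2^2\le m$.

**Proposition 3.4.** *Suppose that $\mathcal D\lesssim g^2$. Suppose also that, at every time, every frequency interval of length $g^{-3}$ carries mass at most $m'$. Then $n(w)\le g^CS(m')$.*

*Proof.* Put $d=g^{-3}$ and $\delta=g^{-5}$. Decompose $w$ smoothly into $O(1/d)$ pieces with spectra in intervals $Q$ of length $d/4$. It suffices to treat one piece.

On each side of $Q$ place $\lceil g\rceil$ points $\zeta$, at distances $100\delta,200\delta,\dots$ from $Q$. The cutoffs $\chi_\zeta=\chi_{\{\zeta\}_{40\delta},\delta}$ have disjoint supports. By Lemma 3.3 we can split $J$ into $g^C$ intervals on which every $\int\chi_\zeta|\hat w|^2$ varies by at most $1/g$.

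Fix one such interval. By pigeonholing at its initial time, there are points $\zeta_-,\zeta_+$ on opposite sides of $Q$ such that the mass in $\{\zeta_-,\zeta_+\}_{40\delta}$ is at most $4/g$ throughout. Set
$$\chi=\chi_{[\zeta_-,\zeta_+],\delta},\qquad\theta=\chi_{\{\zeta_-,\zeta_+\}_{10\delta},\delta}.$$
Lemma 3.2 gives $n(\theta w)\le g^C$. Since $\|\check\chi\|_1\le g^C$, the expression $\chi\mathcal F(\theta w)-\mathcal F(\chi\theta w)$ is $O(g^C)$ in $L^1L^2$. Its difference from $\chi\mathcal F(w)-\mathcal F(\chi w)$ has symbol
$$\Big(\chi(\xi)-\prod\chi(\xi_i)\Big)\Big(1-\prod\theta(\xi_i)\Big).$$
This vanishes when $\max|\xi_i-\xi_k|\le\delta$. Indeed, if the second factor is nonzero, then all six frequencies lie in an interval on which $\chi\equiv0$ or $\chi\equiv1$.

By Lemma 3.1, $\chi w$ is a solution with forcing $O(g^C)$. Its spectrum has length at most $d$, so its mass is at most $m'$. Hence $n(\chi w)\le g^CS(m')$. Since $\chi=1$ on $Q$, the same bound holds for our piece. Now sum over the time intervals and over $Q$. ∎

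## 4. Frequency localization persists

Fix
$$\eta=g^{-3/7},\qquad\kappa=g^{1/2}\eta=g^{1/14},\qquad R=g^{1/56},\qquad\eta_0=g^{-1/200}\eta,\qquad\Gamma=100.$$

**Proposition 4.1.** *Let $v$ be a solution with $\|v\|_{L^\infty L^2}\le1$ and $\|f\|_{L^1L^2}\le g^{-2}$. Suppose that at some time $t_0$ its mass in $|\xi|>g^{-2}$ is at most $\eta_0^2$. Then $w=v_{\le\Gamma^2}$ is a solution with forcing $O(g^2)$ in $L^1L^2$, and $n(v-w)\lesssim1$.*

### 4.1. Set-up

Put $M_0=\Gamma^{-1120}$. All frequency thresholds below lie between $M_0$ and $\Gamma^5$, so they are absolute constants.

Call a measure *tame* if each of its absolute moments is $O(1)$. Let
$$T_*=P_{\le\Gamma^2}+\partial_x^{-1}P_{>\Gamma^2}.$$
Its symbol has modulus comparable to $\langle\xi\rangle^{-1}$. If $T$ is $P_{\le M}$, $\partial_x^{-1}P_{>M}$ or $T_*$, then both $T$ and $\partial_xT$ are convolutions with real tame measures.

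Choose $\vartheta>0$ with spectrum in $[-M_0,M_0]$ such that
$$\vartheta\sim\langle x\rangle^{-2},\qquad|\vartheta'|\le M_0\vartheta,\qquad|\vartheta''|\le M_0^2\vartheta,\qquad\textstyle\int\vartheta^2=1.$$
To construct it, convolve $\langle x\rangle^{-2}$ with a nonnegative Schwartz function of compact spectrum, then dilate and normalize. Put $\omega=\vartheta^2$, and define
$$e(w)=\eta^2|w|^2+|w_x|^2+\tfrac13[w]^6,\qquad b_M=\omega*e(v_{\le M}),$$
$$\mathcal E(t)=\int\big(|\partial_xT_*v|^2+\tfrac13[T_*v]^6\big)dx,$$
$$X_M(J')=\int_{J'}\Big((\kappa\eta)^{-4}\|v_{>M}\|_\infty^4+\eta^{-4}\int b_M|v_{>\Gamma M}|^2dx\Big)dt.$$

Splitting $v(t_0)$ at frequency $g^{-2}$ gives $\mathcal E(t_0)\lesssim g^{-3}+\eta_0^2+g\eta_0^6\lesssim\eta_0^2$. We argue by continuity in the interval $J\ni t_0$, under the hypotheses
$$\sup_J\mathcal E\le\eta^2,\qquad X_1(J)\le R. \tag{4.1}$$
The function $v_{\le M}$ is the convolution of $T_*v$ with a Schwartz function. So (4.1) implies
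$$\|v_{>M}\|_2\lesssim\eta,\qquad\|b_M\|_1+\|b_M\|_\infty\lesssim\eta^2. \tag{4.2}$$

We have $e(w)=|\mathbf w|^2$, where
$$\mathbf w=\big(\eta w,\ w_x,\ (Uw)^3/\sqrt3\big)\in\mathcal H\oplus\mathcal H\oplus L^2(\Omega).$$
If $Lw=\mathcal F(w)+G$, direct differentiation gives $\partial_te(w)+\partial_xq=r$, with
$$q=2\operatorname{Im}\langle\mathbf w_x,\mathbf w\rangle,\qquad r=2\operatorname{Im}\big(\eta^2\langle G,w\rangle+\langle G_x,w_x\rangle+\langle G,\mathcal F(w)\rangle\big). \tag{4.3}$$

For $w=v_{\le M}$, the function $\Phi=\vartheta(x-\cdot)\mathbf w$ has spectrum in $[-7M,7M]$. Also $b_M(x)=\|\Phi\|_2^2$ and $\omega*q(x)=2\operatorname{Im}\int\langle\Phi',\Phi\rangle$. Bernstein's inequalities and the choice of $\vartheta$ give
$$|\omega*q|\le14Mb_M,\qquad e(v_{\le M})(x-a)+b_M(x-a)\lesssim\langle a\rangle^4b_M(x). \tag{4.4}$$

### 4.2. One step of the induction on frequency

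**Lemma 4.2.** *Assume (4.1). Let $M_0\le M\le1$, and let $J'\subset J$ be an interval with $X_M(J')\le R$. Then $X_{\Gamma^4M}(J')\lesssim1$, and $\mathcal E$ varies by $O(g^{-1/28}\eta^2)$ on $J'$.*

*Proof.* All time integrals are over $J'$. Put
$$\ell=v_{\le\Gamma M},\qquad h=v_{>\Gamma M},\qquad k=v_{>M},\qquad b=b_M.$$

**Step 1: sextic integrals.** Consider a product $\prod_{i=1}^6[p_i(x-a_i)]$ with each $p_i\in\{\ell,\ell_x,h\}$. Call it *plain* if at least two of the $p_i$ are $h$. Call it *good* if, besides two factors $h$, it has a further factor $h$ or $\ell_x$. We claim that, up to a fixed power of $\langle a\rangle$,
$$\iint\text{plain}\lesssim\kappa R\eta^2,\qquad\iint\text{good}\lesssim g^{-1/28}\eta^2. \tag{4.5}$$
By (4.4), translations cost only powers of $\langle a\rangle$. These are integrable against tame measures, so we suppress translations.

We have $\ell=v_{\le M}+P_{\le\Gamma M}k$ and $h=P_{>\Gamma M}k$. Put $\alpha=\min(b^{1/6},g^{1/6}\eta^{-1}b^{1/2})$. Since $\partial_xv_{\le M}$ is a tame convolution of $v_{\le M}$, (4.4) gives
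$$[v_{\le M}]\lesssim\alpha,\qquad[\partial_xv_{\le M}]\lesssim\min(\alpha,g^{1/6}b^{1/2}).$$
Note that $\alpha^4\le g^{1/6}\eta^{-1}b$ and $\alpha^3\le b^{1/2}$. From $X_M(J')\le R$ and (4.2),
$$\iint\alpha^4[h]^2\lesssim\kappa R\eta^2,\qquad\iint\alpha^3g^{1/6}b^{1/2}[h]^2\lesssim\kappa R\eta^3,\qquad\iint\big([k]^6+[h]^6\big)\lesssim\kappa^6R\eta^4.$$
For $1\le i\le4$, Hölder's inequality between the first and third bounds gives
$$\iint\alpha^{4-i}[k]^i[h]^2\lesssim\kappa^{9/4}R\eta^{5/2}=g^{-1/28}\eta^2.$$
In a plain product, keep two factors $h$ and expand the other four in terms of $v_{\le M}$ and $k$. Every resulting term is covered by these bounds. If the product is good, every term contains $k$ or $\partial_xv_{\le M}$, so the first bound is never needed on its own. This proves (4.5).

**Step 2: commutators.** Write
$$\mathcal F(\ell+z)=\mathcal F(\ell)+\mathcal F'(\ell)z+Q(z),$$
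where $Q$ collects the terms with at least two factors $z$. Consider integrals, against tame measures, of expressions $\mathcal F(p_1(x-a_1),\dots,p_5(x-a_5))$ with $p_i\in\{\ell,\ell_x,h\}$. We say that such an integral has *type C* if one $p_i$ is $h$ and another is $\ell_x$. It has *type Q* if two of the $p_i$ are $h$.

Let $T$ be one of the operators of §4.1, with kernel $\nu$. Because $\nu$ is real,
$$[T,\mathcal F'(\ell)]h(x)=\int\big(\mathcal F'(\ell(x-a))-\mathcal F'(\ell(x))\big)h(x-a)\,d\nu(a).$$
This has type C by the fundamental theorem of calculus. So does its derivative, which equals $[\partial_xT,\mathcal F'(\ell)]h-(\partial_x\mathcal F'(\ell))Th$. The expressions $TQ(h)$ and $Q(Th)$, and their first derivatives, have type Q.

**Step 3: the energy source.** Let $T=T_*$, or let $T=P_{\le M_1}$ with $M_1\in\{\Gamma^2M,\Gamma^4M\}$. Then $T$ fixes $\ell$ and $\mathcal F(\ell)$. Hence $w=Tv=\ell+Th$ has forcing
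$$G=\mathcal C+\mathcal Q+Tf,\qquad\mathcal C=[T,\mathcal F'(\ell)]h,\qquad\mathcal Q=TQ(h)-Q(Th). \tag{4.6}$$
We claim that each of the three terms of $r$ in (4.3), after convolution with $\omega$, has $L^1_{t,x}$ norm $O(g^{-1/28}\eta^2)$.

First, (4.2) and (4.4) give
$$\|[\ell]\|_\infty+\|[Th]\|_\infty\lesssim\eta^{1/3}+g^{1/6}\eta\lesssim\eta^{1/3}.$$
It follows that $\|w\|_{H^1}+\|\mathcal F(w)\|_2\lesssim1$. So $Tf$ contributes $O(g^{-2})$.

Next, $\mathcal C=[T-1,\mathcal F'(\ell)]h$ has spectrum in $|\xi|\ge(\Gamma^2-8\Gamma)M$. Convolution with $\omega$ therefore annihilates $\langle\mathcal C,\ell\rangle$, $\langle\mathcal C_x,\ell_x\rangle$ and $\langle\mathcal C,\mathcal F(\ell)\rangle$. We estimate the remaining terms by (2.1) and (4.5).

- The terms $\langle\mathcal C_x+\mathcal Q_x,\partial_xTh\rangle$ and $\langle\mathcal Q_x,\ell_x\rangle$ are bounded by good products.
- The terms $\eta^2\langle\mathcal C,Th\rangle$ and $\eta^2\langle\mathcal Q,w\rangle$ are bounded by $\eta^2$ times plain products. They contribute $O(\kappa R\eta^4)$.
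- In $\langle\mathcal C,\mathcal F(w)-\mathcal F(\ell)\rangle$ and $\langle\mathcal Q,\mathcal F(w)\rangle$, put four factors of the second entry in $L^\infty$. In the first case, choose them so that a factor $Th$ is left. A plain product remains, so the contribution is $O(g^{1/3}\eta^{4/3}\kappa R\eta^2)=O(g^{-25/168}\eta^2)$.

This proves the claim. Taking $T=T_*$ and integrating the last two terms of $r$ in $x$ bounds the variation of $\mathcal E$.

**Step 4: local smoothing.** Let $M_1\in\{\Gamma^2M,\Gamma^4M\}$. Put $\tilde b=b_{M_1}$ and $\Psi(t,x)=\int_{-\infty}^x\tilde b$. By (4.2), (4.3) and Step 3,
$$|\Psi|\lesssim\eta^2,\qquad\Psi_t=-\omega*q+\Psi_1,\qquad\|\Psi_1\|_{L^1_tL^\infty_x}\lesssim\eta^2.$$
Let $z$ have spectrum in $|\xi|\ge\Gamma M_1$. Applying Plancherel's theorem to translates of $\vartheta$ times $z$, and using $|\vartheta'|\le M_0\vartheta$, gives
$$\int\tilde b|z|^2\le4(\Gamma M_1)^{-2}\int\tilde b|z_x|^2.$$
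By (2.2),
$$\frac d{dt}\int\Psi j_z=\int\Big(2\tilde b|z_x|^2-\tfrac12\tilde b_{xx}|z|^2-(\omega*q)j_z\Big)+\int\Psi_1j_z+\int\Psi\{Lz,z\}.$$
We have $|\tilde b_{xx}|\le4M_0^2\tilde b$. Together with (4.4), this shows that the first integral on the right is at least $(2-8\Gamma^{-2}-28\Gamma^{-1})\int\tilde b|z_x|^2$. Consequently
$$\iint\tilde b|z_x|^2\lesssim\eta^2\big(\|z_x\|^2_{L^\infty L^2}+\|\{Lz,z\}\|_{L^1_{t,x}}\big). \tag{4.7}$$

For free waves with spectrum in $|\xi|\ge\Gamma M_1$, this reads
$$\iint b_{M_1}|e^{it\partial_x^2}\phi|^2\lesssim\eta^2\|\phi\|_2^2. \tag{4.8}$$

Now take $z=Tv=Th$ with $T=\partial_x^{-1}P_{>\Gamma M_1}$. Since $T\mathcal F(\ell)=0$,
$$Lz=\mathcal F'(\ell)z+[T,\mathcal F'(\ell)]h+TQ(h)+Tf.$$
The symmetry of $\mathcal F'(\ell)$ gives the cancellation
$$\{\mathcal F'(\ell)z,z\}=-\operatorname{Re}\langle(\partial_x\mathcal F'(\ell))z,z\rangle.$$
By this and Step 2, $\{Lz,z\}$ is bounded by good products, apart from the term $\{Tf,z\}$, whose norm is $O(g^{-2})$. So (4.7) yields
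$$\iint b_{M_1}|v_{>\Gamma M_1}|^2\lesssim\eta^4. \tag{4.9}$$
With $M_1=\Gamma^4M$, this bounds the second term of $X_{\Gamma^4M}(J')$.

**Step 5: the Strichartz norm.** Take $M_1=\Gamma^2M$. The operator $P_{>\Gamma^4M}$ annihilates $\mathcal F(v_{\le\Gamma M_1})$. As in Step 1, $[v_{\le M_1}]^4\lesssim g^{1/6}\eta^{-1}b_{M_1}$. Hence
$$|\mathcal F(v)-\mathcal F(v_{\le\Gamma M_1})|\lesssim\big(g^{1/2}\eta^{-1}b_{M_1}+g\|k\|_\infty^4\big)|v_{>\Gamma M_1}|.$$
By (4.9), this difference can be written as $b_{M_1}^{1/2}G_1+G_2$, where
$$\|G_1\|_{L^2_{t,x}}\lesssim\kappa,\qquad\|G_2\|_{L^1L^2}\lesssim g(\kappa\eta)^4R\eta\le\eta.$$
By the dual of (4.8) and the Strichartz estimate, the map
$$G_1\mapsto\int_{J'}e^{i(t-t')\partial_x^2}P_{>\Gamma^4M}\big(b_{M_1}^{1/2}G_1\big)(t')\,dt'$$
has norm $O(\eta)$ from $L^2_tL^2_x$ to $L^4_tL^\infty_x$. Since $2<4$, the Christ–Kiselev lemma [CK] gives the same bound for the integral over $t'<t$. Duhamel's formula and (4.2) now give $\|v_{>\Gamma^4M}\|_{L^4L^\infty}\lesssim\kappa\eta$. ∎

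### 4.3. Proof of Proposition 4.1

Assume (4.1), and let $w=v_{\le\Gamma^2}$, with $\mathcal D$ as in §3. Use (4.6) with $M=1$. Every monomial in $\mathcal C+\mathcal Q$ contains a factor $h$. Expand its other four factors in terms of $v_{\le1}$ and $k$. Up to translations, (4.1) and (3.1) give
$$\mathcal D\lesssim1+g\big\||v_{\le1}||h|\big\|_{L^2_{t,x}}\|v_{\le1}\|^3_{L^6L^\infty}+g\eta\,n(k)\lesssim1+g\mathcal D^{1/2}.$$
Thus $\mathcal D\lesssim g^2$.

We next show that $X_{M_0}(J)\lesssim g^5$. Write $v=w+v_{>\Gamma^2}$.

- The contribution of $v_{>\Gamma^2}$ is $O(R)$, by (4.1) and $b_{M_0}\lesssim b_1$.
- The mass of $w$ in $|\xi|\ge M_0/2$ is $O(\eta^2)$. Lemma 3.2 with $\delta=M_0/20$ gives $n(P_{>M_0}w)\lesssim g^3$.
- We have $e(v_{\le M_0})\lesssim g|w_{\le M_0}|^2+|\partial_xw_{\le M_0}|^2$. So (3.2) gives $\iint b_{M_0}|P_{>\Gamma M_0}w|^2\lesssim g^3$.

Since $(\kappa\eta)^{-4}\le\eta^{-4}\le g^2$, the bound follows.

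Split $J$ into at most $1+X_M(J)/R$ intervals on which $X_M\le R$. Lemma 4.2 gives
$$X_{\Gamma^4M}(J)\lesssim1+X_M(J)/R.$$
Apply this $280$ times, starting from $M_0$. Since $R^{280}=g^5$, we obtain $X_1(J)\lesssim1$. Lemma 4.2 with $M=1$ also gives $\sup_J\mathcal E\lesssim\eta_0^2+g^{-1/28}\eta^2$.

For large $g$ these bounds strictly improve (4.1). By continuity, (4.1) holds on the whole interval. Both conclusions of the proposition follow. ∎

## 5. Proof of Theorem 3

Suppose first that the mass is at most $m\le4\eta_0^2$. Lemma 2.1 gives $n(v)\lesssim1+gm^2n(v)+\|f\|_{L^1L^2}$. Since $g\eta_0^4$ is small, $S(4\eta_0^2)\lesssim1$.

Now let the mass be at most $m\in(4\eta_0^2,1]$. Split $J$ into at most $1+g^2\|f\|_{L^1L^2}$ intervals on which $\|f\|_{L^1L^2}\le g^{-2}$, and fix one of them. Let $K$ be the infimum of the radii $r$ for which there exist $t_0,\xi_0$ with
$$\int_{|\xi-\xi_0|>r}|\hat v(t_0,\xi)|^2d\xi\le\eta_0^2.$$

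If $K=0$, compactness of $\{v(t)\}$ in $L^2$ gives $\min_t\|v(t)\|_2\le\eta_0$. Then $\|v\|_{L^\infty L^2}\le2\eta_0$, and so $n(v)\lesssim1$.

Suppose $K>0$. Galilean transformations and the scaling $v\mapsto r^{1/2}v(r^2t,rx)$ preserve the equation and all the norms in Theorem 3. We may therefore assume that $K=g^{-2}/2$ and that the hypothesis of Proposition 4.1 holds. By the definition of $K$, every frequency interval of length $g^{-3}$ carries mass at most $m-\eta_0^2$ at every time. Propositions 4.1 and 3.4 give $n(v)\le g^CS(m-\eta_0^2)$.

Summing over the time intervals gives $S(m)\le g^CS(m-\eta_0^2)$. Therefore
$$\log S(1)\lesssim\eta_0^{-2}\log g=g^{6/7+1/100}\log g\lesssim g^{7/8}.\qquad∎$$

## 6. The scattering norm on the cylinder

From now on $\|\cdot\|_p$ is the $L^p(\mathbb R\times\mathbb T)$ norm, and $P_{\le K}=\varphi(D_x/K)\varphi(D_y/K)$. We write $u=\sum_{K\ge1}u_K$ for the associated dyadic decomposition.

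For $1/2<s<1$ and $N\ge1$, let $I_N$ be the usual smooth radial multiplier with symbol in $(0,1]$. The symbol equals $1$ for $|\zeta|\le N$ and $(N/|\zeta|)^{1-s}$ for $|\zeta|\ge2N$. A *smooth solution* is one that lies in $C_tH^k$ for every $k$.

**Proposition 6.1.** *Let $u$ be a smooth solution of (1.1) on a compact interval $J$, with $\|u\|_2\le m$ and $\sup_J\|I_Nu\|_{H^1}\le\lambda$. Put $\mathcal N=\int_J\|u\|_\infty^4dt$.*

1. *If $s>4/5$, $0<\varepsilon<1$, $\lambda\ge\lambda_0(s,m,\varepsilon)$ and $N\ge\lambda^4$, then $\mathcal N\le\lambda^{6+\varepsilon}$.*
2. *If $N=1$, then $\mathcal N\le C(s,\lambda)$.*

*Proof.* We use two parameters $\Lambda$ and $\mu$. In case 1, put $\Lambda=\lambda^{3+\varepsilon/2}$ and $\mu=\lambda$. In case 2, take $\Lambda$ large and $\mu=\Lambda$. Constants may depend on $s$ and $m$, and in case 2 also on $\lambda$.

**Step 1: frequency bounds.** Put $c_K=(\lambda/K)\max(1,K/N)^{1-s}$. Let $\tau_a$ denote translation by $a\in\mathbb R^2$. Splitting $u$ at frequency $K$ gives
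$$\|\tau_au-u\|_2\lesssim c_K(1+K|a|). \tag{6.1}$$
The same bound holds for $F(u)$, with an extra factor $\|u\|_\infty^4$. Integrating against the kernel of $P_{\le K}$, we find
$$\|P_{>K}u\|_2\lesssim c_K,\qquad\|P_{>K}F(u)\|_2\lesssim c_K\|u\|_\infty^4. \tag{6.2}$$
Apply Lemma 2.1 to $e^{-it\partial_y^2}u_K$, and then Bernstein's inequality in $y$. This gives
$$\|u_K\|_{L^4_tL^\infty_{x,y}}\lesssim K^{1/2}c_K(1+\mathcal N)^{1/4}. \tag{6.3}$$

**Step 2: Morawetz bounds.** Identity (2.3) holds for $u$ with $f=0$, if we take $|\cdot|$ to be the $L^2_y$ norm and $[\cdot]$ the $L^6_y$ norm. Indeed, $\partial_y^2$ contributes nothing to (2.2).

Let $\sigma=\min(s,2/3)$. Multiplication by $\operatorname{sgn}(x-x')$ is bounded on $H^{1-\sigma}_xL^2_y$, since $1-\sigma<1/2$. Hence
$$|\mathcal M|\lesssim\|u\|_{H^\sigma}\|u\|_{H^{1-\sigma}}\lesssim\mu.$$
In case 1 we used $\|u\|_{H^\beta}\lesssim\lambda^\beta$ for $0\le\beta\le4/5$, which follows by splitting at frequency $\lambda$.

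Let $\mathcal H\subset L^2(\mathbb T)$ be spanned by the modes $|k|\le2\Lambda$, with orthogonal projection $\Pi$. Let $Up=e^{i\tau\partial_y^2}p$ on $\Omega=\mathbb T^2$, with measure $d\tau\,dy/2\pi$. By Theorem A, (1.3) holds with $g=C\log\Lambda$. Set
$$v=P_{\le\Lambda}u,\qquad V=e^{-it\partial_y^2}v,\qquad\rho(t)=\|v(t)\|^2_{L^\infty_xL^2_y}.$$
Then $\|v\|_{H^1}+\rho\lesssim\mu$. Averaging (2.3) over translations and using (2.4) gives
$$\int_J\rho^3dt\lesssim\mu,\qquad\|\partial_x(\partial_x^iV\otimes\partial_x^j\bar V)\|_{L^2_{t,x}}\lesssim\Lambda^{i+j}\mu^{1/2}\quad(i,j\in\{0,1\}). \tag{6.4}$$
In particular, the set $\mathcal A=\{t\in J:g\rho^2>1\}$ satisfies
$$\int_{\mathcal A}(1+\rho)^3dt\lesssim g^C\mu. \tag{6.5}$$

A function $z$ with frequencies $O(\Lambda)$ obeys $\|z\|_\infty^2\lesssim g\|z\|_{H^1}^2$. The Gagliardo–Nirenberg inequality in $y$ gives $\|v\|_6^3\lesssim\rho\mu$. Therefore
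$$\|F(v)\|_2\le\|v\|_\infty^2\|v\|_6^3\lesssim g\mu^3\rho. \tag{6.6}$$

**Step 3: the normal form.** Let $F_\tau(p)=e^{-i\tau\partial_y^2}\Pi F(e^{i\tau\partial_y^2}p)$. This is $2\pi$-periodic in $\tau$, and its mean is $\mathcal F(p)$. By (6.2),
$$LV=F_t(V)+f_0,\qquad\|f_0\|_2\le\|P_{\le\Lambda}F(u)-F(v)\|_2\lesssim c_\Lambda\|u\|_\infty^4.$$
Put $H=\mu\Lambda+\mu^4+c_\Lambda\mathcal N$. We claim that
$$\int_Jg\rho^2\|LV\|_2\,dt\lesssim g^CH. \tag{6.7}$$
For the term $F_t(V)$, use (6.6) and (6.4). For $f_0$ the bound is immediate off $\mathcal A$. It is also immediate in case 2, where $\rho\lesssim\|u\|_{H^s}^2\lesssim1$. In case 1, on $\mathcal A$, use (6.5) together with the following consequence of $H^{4/5}\subset L^{10}$:
$$\|f_0\|_2\lesssim\|v\|_{10}^5+\|u-v\|_{H^{4/5}}^5\lesssim g\mu^3\rho+\lambda^5/\Lambda\lesssim g\mu^3(1+\rho).$$
This proves (6.7).

The quintilinear map $B_t=i\int_0^t(F_\tau-\mathcal F)\,d\tau$ is periodic in $t$. By Hölder's inequality on $\Omega$, its norm on $\mathcal H$ is $O(g)$. It commutes with translations in $y$. So $B=B_t(V)$ satisfies
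$$\|B\|_2\le C_1g\rho^2,\qquad\|B\|_{H^1}\lesssim g\rho^2\mu. \tag{6.8}$$
Differentiating gives
$$LB=\mathcal F(V)-F_t(V)+f_1,$$
where $f_1$ has two parts.

In the first part, one argument of $B_t$ is replaced by $\pm LV$. This is controlled by (6.7).

The second part is $B_t(V)$ with the multiplier
$$\xi_1^2-\xi_2^2+\xi_3^2-\xi_4^2+\xi_5^2-\xi^2=(\xi_1-\xi_2)(\xi_1+\xi_2-\xi_5-\xi)+(\xi_3-\xi_4)(\xi_3+\xi_4-\xi_5-\xi)$$
inserted. In each of its terms, one derivative falls on a pair $V\otimes\bar V$ and one falls on a single factor. Use the rank-two bound, put the pair in $L^2_{t,x}$, and put the other three factors in $L^6_tL^\infty_xL^2_y$. By (6.4) this part is $O(g\Lambda\mu)$ in $L^1L^2$.

Thus $\|f_1\|_{L^1L^2}\lesssim g^CH$.

To keep the mass bounded, set
$$\theta(t)=\min(1,C_1/\|B(t)\|_2),\qquad W=V+\theta B.$$
Then $\theta$ is Lipschitz, $\theta=1$ off $\mathcal A$, and $\|W\|_2\le m+C_1$. Moreover $LW=\mathcal F(W)+f$, with
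$$f=f_0+\theta f_1+(1-\theta)\big(F_t(V)-\mathcal F(V)\big)+i\theta'B+\mathcal F(V)-\mathcal F(W).$$
The third and fourth terms vanish almost everywhere off $\mathcal A$. Also $|\theta'|\,\|B\|_2\le\|LB\|_2$ and $\|\mathcal F(V)\|_2\lesssim g\rho^2$. By (6.5) and (6.6), both terms are $O(g^CH)$ in $L^1L^2$.

For the last difference, use $\|\theta B\|^4_{L^\infty_xL^2_y}\lesssim\|\theta B\|_2^2\|B_x\|_2^2\lesssim\|B_x\|_2^2$ and (6.8):
$$\|\mathcal F(V)-\mathcal F(W)\|_2\lesssim g\rho^2\|B\|_2+g\|B_x\|_2^2\lesssim g^3\mu^2\rho^4\lesssim g^3\mu^3\rho^3.$$
Hence $\|f\|_{L^1L^2}\lesssim g^CH$.

Apply Theorem 3 to $W/(m+C_1)$. This normalization changes $U$ and $g$ by constant factors. Since $g^C\exp(Cg^{7/8})=\Lambda^{o(1)}$, we conclude that
$$\|LW\|_{L^1L^2}\lesssim g\,n(W)+\|f\|_{L^1L^2}\le\Lambda^{o(1)}H. \tag{6.9}$$

**Step 4: recovering $\mathcal N$.** By (6.3),
$$\int_J\|u-v\|_\infty^4\lesssim\Lambda^2c_\Lambda^4(1+\mathcal N).$$
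The logarithmic Sobolev bound of Step 2, together with (6.4), (6.5) and (6.8), gives
$$\int_{\mathcal A}\|v\|_\infty^4+\int_{J\setminus\mathcal A}\|e^{it\partial_y^2}B\|_\infty^4\lesssim g^C\mu^5.$$

Off $\mathcal A$ we have $v=e^{it\partial_y^2}(W-B)$, so it remains to estimate $W$ there. Decompose $W$ into $O(g)$ dyadic pieces $W^{(k)}$ in the $y$-frequency. For translations in $y$ we have $\|\tau_aB-B\|_2\lesssim g\rho^2\|\tau_aV-V\|_2$. Hence (6.1) gives
$$\|W^{(k)}\|_2\lesssim d_k:=\min(1,c_k)\qquad\text{off }\mathcal A.$$
Lemma 2.1, (6.9) and Bernstein's inequality in $y$ yield
$$\int_{J\setminus\mathcal A}\|e^{it\partial_y^2}W^{(k)}\|_\infty^4\le\Lambda^{o(1)}k^2d_k^3H.$$
Altogether,
$$\mathcal N\lesssim\Lambda^2c_\Lambda^4(1+\mathcal N)+g^C\mu^5+\Lambda^{o(1)}\big(\mu\Lambda+\mu^4+c_\Lambda\mathcal N\big)\max_{1\le k\lesssim\Lambda}k^2d_k^3.$$

In case 1, the maximum is $O(\lambda^2)$ and $c_\Lambda=\lambda/\Lambda$. So
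$$\mathcal N\le\lambda^{o(1)}\big(\lambda^{6+\varepsilon/2}+\lambda^{-\varepsilon/2}\mathcal N\big).$$
In case 2, the maximum is $O(1+\Lambda^{2-3s})$ and $c_\Lambda\lesssim\Lambda^{-s}$. So
$$\mathcal N\le\Lambda^C+\Lambda^{o(1)}\big(\Lambda^{-s}+\Lambda^{2-4s}\big)\mathcal N.$$
In both cases $\mathcal N$ is finite, and the last term can be absorbed when $\Lambda$ is large. ∎

## 7. Proofs of Theorems 1 and 2

**Local theory.** For $s>1/2$, the Hilbert-valued Strichartz estimate and the embedding $H^s(\mathbb T)\subset L^\infty$ give $\|e^{it\Delta}\phi\|_{L^4_tL^\infty_{x,y}}\lesssim\|\phi\|_{H^s}$. We also have
$$\|F(u)\|_{H^s}\lesssim\|u\|_\infty^4\|u\|_{H^s}$$
and the corresponding difference estimate. The standard contraction argument gives local well-posedness in $C_tH^s\cap L^4_tL^\infty_{x,y}$, with persistence of regularity. On compact subintervals of its lifespan, each solution is a limit of smooth solutions in this space.

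Suppose that $\int\|u\|_\infty^4dt$ is finite on the lifespan. Gronwall's inequality then bounds $\|u\|_{H^s}$, so $F(u)\in L^1_tH^s$. By Duhamel's formula, $u$ is global and scatters. It therefore suffices to bound $\mathcal N$ uniformly for smooth solutions on compact intervals, and we may assume $s<1$.

**Proof of Theorem 2.** Since $\|I_1u\|_{H^1}\sim\|u\|_{H^s}$, this is case 2 of Proposition 6.1. ∎

**Proof of Theorem 1.** Let $13/14<s<1$, and write $I=I_N$. Since $H^s\subset L^6$, there is $C_0=C_0(s,\|u_0\|_{H^s})\ge1$ such that
$$\|u_0\|_2^2+2E(Iu_0)\le C_0N^{2-2s}.$$
Put $\lambda^2=4C_0N^{2-2s}$, and choose $\varepsilon\in(0,1)$ with $(7+\varepsilon)(1-s)<1/2$. Let $J\ni0$ be a compact interval on which $\|Iu\|_{H^1}\le\lambda$. For large $N$, Proposition 6.1 gives $\mathcal N\le\lambda^{6+\varepsilon}$.

Put $\ell=P_{\le N/100}u$ and $h=u-\ell$, so that $\|h\|_2\lesssim\lambda/N$. Write $F(\ell+z)=F(\ell)+F'(\ell)z+Q(z)$. As in (4.6),
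$$\mathcal R:=IF(u)-F(Iu)=[I,F'(\ell)]h+IQ(h)-Q(Ih).$$
We claim that
$$\|\mathcal R\|_2\lesssim\frac\lambda N\|u\|_\infty^4,\qquad\|\nabla\mathcal R\|_2\lesssim\lambda\|u\|_\infty^3\,\gamma(t),\qquad\gamma:=\|h\|_\infty+N^{-1}\|\nabla\ell\|_\infty. \tag{7.1}$$

The operator $I$ is convolution over $\mathbb R^2$ with a real kernel $\mathcal K$. A dyadic decomposition of its symbol gives
$$\|\mathcal K\|_1+\big\||a|\nabla\mathcal K\big\|_1\lesssim\sum_{j\ge0}2^{-j(1-s)}\lesssim1.$$
So $I$ is bounded on $L^\infty$, which gives the first estimate in (7.1). The kernel bound also gives $\|[\nabla I,\psi]z\|_2\lesssim\|\nabla\psi\|_\infty\|z\|_2$. This controls
$$\nabla[I,F'(\ell)]h=[\nabla I,F'(\ell)]h-(\nabla F'(\ell))Ih.$$
The product rule controls $\nabla Q(Ih)$.

For $IQ(h)$, use $\|\nabla Iz\|_2\lesssim N^{1-s}\||\nabla|^sz\|_2$ and the formula
$$\||\nabla|^sz\|_2^2=c\int_{\mathbb R^2}\|\tau_az-z\|_2^2\,|a|^{-2-2s}da.$$
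Each monomial of $Q(h)$ contains two factors $h$, so
$$\|\tau_aQ(h)-Q(h)\|_2\lesssim\|u\|_\infty^3\|h\|_\infty\big(\|\tau_ah-h\|_2+\min(1,N|a|)\|h\|_2\big).$$
Since $N^{1-s}\||\nabla|^sh\|_2+N\|h\|_2\lesssim\lambda$, this proves (7.1).

By (6.3),
$$\|\gamma\|_{L^4_t}\lesssim(1+\mathcal N)^{1/4}\sum_K\min(1,K/N)K^{1/2}c_K\lesssim\lambda N^{-1/2}(1+\mathcal N)^{1/4}.$$
Also $\|F(Iu)\|_2\lesssim\|Iu\|_{H^{4/5}}^5\lesssim\lambda^4$. Differentiating the energy gives
$$\Big|\frac d{dt}E(Iu)\Big|\le\|\nabla Iu\|_2\|\nabla\mathcal R\|_2+\|F(Iu)\|_2\|\mathcal R\|_2.$$
The variation of $E(Iu)$ on $J$ is therefore at most
$$C\lambda^{6+\varepsilon}\big(\lambda^3N^{-1/2}+\lambda^5N^{-1}\big).$$
By the choice of $\varepsilon$, this is $o(\lambda^2)$ as $N\to\infty$.

Fix $N$ large in terms of $s$ and $\|u_0\|_{H^s}$. Then $\|Iu\|_{H^1}^2\le\|u_0\|_2^2+2E(Iu)\le\lambda^2/2$ on $J$. By continuity, the hypothesis $\|Iu\|_{H^1}\le\lambda$ holds on the whole lifespan. Hence $\mathcal N\le\lambda^{6+\varepsilon}$ there, and the local theory gives global existence, the uniform bounds and scattering.

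Finally, for $H^1$ data the conservation laws give $\|I_Nu\|_{H^1}^2\le\|u_0\|_2^2+2E(u_0)$ for every $N$. Case 1 of Proposition 6.1, with $N$ large, gives (1.2). ∎

## References

[B] J. Bourgain, Global wellposedness of defocusing critical nonlinear Schrödinger equation in the radial case, *J. Amer. Math. Soc.* 12 (1999).

[CGZ] X. Cheng, Z. Guo, Z. Zhao, On scattering for the defocusing quintic nonlinear Schrödinger equation on the two-dimensional cylinder, *SIAM J. Math. Anal.* 52 (2020), 4185–4237.

[CK] M. Christ, A. Kiselev, Maximal functions associated to filtrations, *J. Funct. Anal.* 179 (2001).

[CGT] J. Colliander, M. Grillakis, N. Tzirakis, Tensor products and correlation estimates with applications to nonlinear Schrödinger equations, *Comm. Pure Appl. Math.* 62 (2009).

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global existence and scattering for rough solutions of a nonlinear Schrödinger equation on $\mathbb R^3$, *Comm. Pure Appl. Math.* 57 (2004).

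[DFGGL] Y. Deng, C. Fan, S. Guo, Z. Guo, Y. Luo, Sharp Strichartz estimates on the one-dimensional torus, arXiv:2609.18670.

[D] B. Dodson, Global well-posedness and scattering for the defocusing, $L^2$-critical, nonlinear Schrödinger equation when $d=1$, *Amer. J. Math.* 138 (2016).

[HP] Z. Hani, B. Pausader, On scattering for the quintic defocusing nonlinear Schrödinger equation on $\mathbb R\times\mathbb T^2$, *Comm. Pure Appl. Math.* 67 (2014), 1466–1542.

[HK] S. Herr, B. Kwak, Strichartz estimates and global well-posedness of the cubic NLS on $\mathbb T^2$, *Forum Math. Pi* 12 (2024).

[L] Y. Luo, Critical scattering for the nonlinear Schrödinger equation on waveguide manifolds, arXiv:2506.00442.

[PV] F. Planchon, L. Vega, Bilinear virial identities and applications, *Ann. Sci. Éc. Norm. Supér.* 42 (2009).

[SZ] Q. Su, Z. Zhao, Global well-posedness and scattering for the three-dimensional defocusing cubic Schrödinger equation in $H^s$, $s>1/2$, arXiv:2609.24830.

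[TV] N. Tzvetkov, N. Visciglia, Well-posedness and scattering for nonlinear Schrödinger equations on $\mathbb R^d\times\mathbb T$ in the energy space, *Rev. Mat. Iberoam.* 32 (2016).

[W] J. Wang, A new proof of global well-posedness for the mass-critical nonlinear Schrödinger equation and its extension to Hamiltonian systems, arXiv:2611.41180.
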